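\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbC}{\mathbf{C}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\bbQ}{\mathbf{Q}}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\sD}{\mathsf{D}}
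\newcommand{\sS}{\mathsf{S}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Hmo}{\mathsf{Hmo}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sVect}{\mathrm{Vect}_{\bbZ/2}}
\newcommand{\chern}{\mathit{ch}}
\newcommand{\RHom}{\bbR\mathit{Hom}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title[The Lefschetz formula without additivity]{The noncommutative Lefschetz formula\\ without additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A22, 14C15, 14F08, 18M05, 19D55}

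\begin{abstract}
D.-C.~Cisinski and G.~Tabuada proved a Lefschetz formula for every Morita invariant of dg categories which is additive and satisfies the K\"unneth formula. We show that, for all the usual coefficient categories, additivity follows from the K\"unneth formula and from the value of the invariant on $k\times k$. For coefficients in super vector spaces we also remove the latter condition. Over an algebraically closed field, every strong symmetric monoidal invariant is uniquely a tensor product of additive ones, and its traces are a fixed power of the Lefschetz number. We also show that every finite dimensional invariant of smooth and proper dg categories, monoidal or not, factors through noncommutative motives.
\end{abstract}

\maketitle

\section{Introduction: traces, K\"unneth formulas, and additivity}

Fix a nonzero commutative ring $k$. Given a smooth and proper dg category $\cA$ and a perfect dg $\cA$-bimodule $M$, write $\Phi_M$ for the associated endofunctor. When $\Spec k$ is connected, write $\chi(\cA;M)$ for the rank of the perfect complex $\HH(\cA;M)$; over a field this is $\sum_i(-1)^i\dim\HH_i(\cA;M)$. Lunts~\cite{Lunts} identified this number with the supertrace of $\Phi_M$ on Hochschild homology. Cisinski and Tabuada extended his formula to other invariants.

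\begin{theorem}[{see \cite[Thm.~1.7]{CT}}]\label{thm:CT}
Suppose that $K_0(k)=\bbZ$. Let $L$ be an additive invariant of dg categories, with values in an additive symmetric monoidal category $\sD$. If $L$ is lax symmetric monoidal, and strong on smooth and proper dg categories, then
\begin{equation}\label{eq:CT}
\Tr L(\Phi_M)=\chi(\cA;M)\quad\text{in }\End_\sD(\unit)\,.
\end{equation}
\end{theorem}

They obtained in the same way a formula for the Weil cohomologies of smooth and proper schemes, and a general form of Shklyarov's Hirzebruch-Riemann-Roch theorem~\cite{Shklyarov}; see \cite[Thms.~1.9 and 1.11]{CT}. Lunts' formula has also been extended to pairs of commuting functors and to iterated traces in higher categories \cite{Polishchuk,BZN,CP}, and the method of \cite{CT} has been applied to topological periodic cyclic homology~\cite{TabuadaC}. All these works deal with invariants that are additive to begin with. Additivity says that $L$ is an additive functor on noncommutative motives, and it is the hypothesis which turns the complex $\HH(\cA;M)$ into its Euler characteristic. Our purpose is to remove it.

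Let $\Hmo(k)$ be the Morita homotopy category of dg categories. Throughout, $\sS$ is one of the following three categories: $\Hmo(k)$ itself; its full subcategory of smooth and proper dg categories; or its full subcategory $\bbP(k)$ of dg categories isomorphic to $\perf(X)$, with $X$ a smooth and proper $k$-scheme. A \emph{K\"unneth functor} is a lax symmetric monoidal functor $L:\sS\to\sD$ which is strong on smooth and proper dg categories. Nothing is required about triangles, shifts or direct sums. We call $L$ \emph{normalized} if the two inclusions $k\to k\times k$ induce an isomorphism $\unit\oplus\unit\simeq L(k\times k)$. Put
$$\cQ:=k\times\perf(\bbP^1)=\perf(\Spec k\amalg\bbP^1)\,.$$
For a nonconstant monic polynomial $f\in k[x]$, let $q_f:k\to\cQ$ be the morphism given by the object $(k,\cO_{\{f=0\}})$.

\begin{theorem}[Lefschetz without additivity]\label{thm:main}
For a normalized K\"unneth functor $L:\sS\to\sD$, the following conditions are equivalent:
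\begin{itemize}
\item[(i)] $L$ is additive;
\item[(ii)] the maps $L(q_f):\unit\to L(\cQ)$ span a finitely generated $\End_\sD(\unit)$-module;
\item[(iii)] for some $N$, the identity of $L(\cQ)^{\otimes N}$ is an $\End_\sD(\unit)$-linear combination of the nontrivial permutations of the factors.
\end{itemize}
These conditions hold for every such $L$ as soon as $\sD$ admits a jointly conservative family of additive strong symmetric monoidal functors to categories of the following kinds:
\begin{itemize}
\item[(a)] modules, graded modules, or super modules over a commutative ring;
\item[(b)] homotopy categories of modules over an $E_\infty$-ring spectrum;
\item[(c)] additive symmetric monoidal categories in which $\End(\unit)$ is noetherian and $\Hom(\unit,X)$ is finitely generated over it for every rigid object $X$.
\end{itemize}
When they hold, and $\cA\in\sS$ is smooth and proper, $\Tr L(\Phi_M)$ is the image of $[\HH(\cA;M)]$ under the ring homomorphism $K_0(k)\to\End_\sD(\unit)$ induced by $L$. In particular, \eqref{eq:CT} holds if $K_0(k)=\bbZ$.
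\end{theorem}

This contains Theorem~\ref{thm:CT}. The second assertion covers all the coefficient categories in the examples of \cite[\S5]{CT}, namely complexes, mixed complexes and super vector spaces. It also covers derived categories of schemes, spectra, cyclotomic spectra and Tannakian categories.

Some normalization is needed for \eqref{eq:CT}, because a tensor product of K\"unneth functors is again a K\"unneth functor. For coefficients in super vector spaces, this is the only phenomenon that occurs.

\begin{theorem}[Lefschetz for arbitrary tensor functors]\label{thm:main2}
Let $K$ be a field and $L:\sS\to\sVect(K)$ any strong symmetric monoidal functor. Then $\dim L(k\times k)=2^n$ for some integer $n\geq0$. After extension of scalars to an algebraic closure of $K$, there is a monoidal isomorphism
\begin{equation}\label{eq:decomposition}
L\simeq L_1\otimes\cdots\otimes L_n\,,
\end{equation}
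where the $L_j$ are additive strong symmetric monoidal functors, unique up to isomorphism and order. If $\Spec k$ is connected and $\cA\in\sS$ is smooth and proper, the following equality holds in $K$, with the convention $0^0=1$:
\begin{equation}\label{eq:power}
\Tr L^{\mathrm{even}}(\Phi_M)-\Tr L^{\mathrm{odd}}(\Phi_M)=\chi(\cA;M)^n\,.
\end{equation}
\end{theorem}

The corresponding statements for the Hirzebruch-Riemann-Roch formula and for Weil cohomologies are Corollaries~\ref{cor:HRR} and~\ref{cor:Weil}. The mechanism behind these results does not need a monoidal structure at all.

\begin{theorem}[Finite invariants are motivic]\label{thm:main3}
Let $L$ be any functor from $\sS$ to the noetherian objects of an abelian category. Then the map $L(\cA)\to L(\cB)$ induced by a bimodule depends only on the class of this bimodule in $K_0\rep(\cA,\cB)$.
\end{theorem}

One would like to have Theorem~\ref{thm:main} with no condition on $\sD$. This is false, and we determine the exact size at which it fails. Suppose that $k$ and $\End_\sD(\unit)$ are fields, and put $\kappa=\max(|k|,\aleph_0)$. A normalized K\"unneth functor with $\dim\Hom_\sD(\unit,L(\cQ))<\kappa$ is additive. On the other hand, for every field $k$ there is one for which this dimension equals $\kappa$ and \eqref{eq:CT} fails; see Proposition~\ref{prop:sharp}. For abelian tensor categories of positive characteristic, the Lefschetz formula needs no finiteness; see Proposition~\ref{prop:charp}.

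Theorems~\ref{thm:main} and~\ref{thm:main3} are proved in Section~\ref{sec:additivity}, and Theorem~\ref{thm:main2} in Section~\ref{sec:lefschetz}. The starting point is the classical remark that an extension degenerates to a direct sum in a family over $\bbP^1$. One is free to choose where the degeneration takes place. Hence a single linear relation between the $L(q_f)$ prevents $L$ from distinguishing the extension from the direct sum. The conclusion is reminiscent of Higson's theorem~\cite{Higson} that split exactness and stability force homotopy invariance for $C^*$-algebras, although the arguments are unrelated.

The closest precedent for \eqref{eq:decomposition} is the Steinberg decomposition of Djament, Touz\'e and Vespa~\cite{DTV} for simple functors on an additive category. They also prove that a multiplicative polynomial function from a commutative ring to an algebraically closed field is a product of ring homomorphisms. Like them, we use a top cross effect in the sense of Eilenberg and MacLane. In our setting neither simplicity nor polynomiality is assumed, and the source category is not additive.

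\subsection*{Notations}
Tensor products of dg categories and of bimodules are derived. In an additive symmetric monoidal category $\sD$ the tensor product is assumed to be biadditive, so that $\sD$ is linear over the commutative ring $\End_\sD(\unit)$. Rigid means dualizable. Graded and super modules carry the Koszul sign rule. We write $[n]=\{1,\ldots,n\}$, and $\Sym_N$ for the symmetric group.

\section{Dg categories and K\"unneth functors}\label{sec:dg}

We refer to \cite[\S2--5]{CT} and \cite{IMRN,Toen} for the facts recalled here. The morphisms from $\cA$ to $\cB$ in $\Hmo(k)$ are the isomorphism classes of objects of the triangulated category $\rep(\cA,\cB)$ of bimodules which are perfect over $\cB$. We often use the same letter for a bimodule and for the morphism it defines. Thus the morphisms $k\to\cA$ are the perfect $\cA$-modules, and the endomorphisms of $k$ are the perfect complexes. Finite products in $\Hmo(k)$ are also coproducts, the resulting sum of morphisms is the direct sum of bimodules, and $\otimes$ distributes over finite products. The category $\sS$ is stable under finite products and tensor products, and it contains $\cQ$.

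A smooth and proper dg category $\cA$ is rigid with dual $\cA^\op$, the evaluation and coevaluation being given by the diagonal bimodule. The trace of $\Phi_M$ in $\Hmo(k)$ is therefore the complex $M\otimes_{\cA^\op\otimes\cA}\cA=\HH(\cA;M)$. Strong symmetric monoidal functors preserve rigid objects and traces. Hence, for every K\"unneth functor $L$, the object $L(\cA)$ is rigid and
\begin{equation}\label{eq:trace}
\Tr L(\Phi_M)=L\big(\HH(\cA;M):k\to k\big)\,.
\end{equation}
Given morphisms $u_1,\ldots,u_N:k\to\cC$ and any $\cA\in\sS$, naturality and unitality of the structure map $\mu:L(\cC)^{\otimes N}\otimes L(\cA)\to L(\cC^{\otimes N}\otimes\cA)$ give
\begin{equation}\label{eq:lax}
L(u_1\otimes\cdots\otimes u_N\otimes\id_\cA)=\mu\circ\big(L(u_1)\otimes\cdots\otimes L(u_N)\otimes\id_{L(\cA)}\big)\,.
\end{equation}

\begin{definition}
A functor $L$ on $\sS$ \emph{factors through $K_0$} if $L(M)=L(M')$ whenever $[M]=[M']$ in $K_0\rep(\cA,\cB)$. It is \emph{additive} if moreover its target is additive and $L(M\oplus M')=L(M)+L(M')$ for all $M$ and $M'$.
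\end{definition}

The category of noncommutative motives $\Hmo_0(k)$ has the groups $K_0\rep(\cA,\cB)$ as morphisms. Every element of such a group is the class of a bimodule. So $L$ factors through $K_0$ (resp.\ is additive) exactly when it comes from a functor (resp.\ an additive functor) on the full subcategory of $\Hmo_0(k)$ spanned by $\sS$. For $\sS=\Hmo(k)$, the additive functors are the additive invariants of Theorem~\ref{thm:CT}; see \cite[Thms.~5.3 and 6.3]{IMRN}.

\begin{lemma}\label{lem:sums}
A normalized K\"unneth functor satisfies $L(M\oplus M')=L(M)+L(M')$.
\end{lemma}

\begin{proof}
Let $e_1,e_2,\delta:k\to k\times k$ be given by the objects $(k,0)$, $(0,k)$ and $(k,k)$. By assumption, $L(e_1)$ and $L(e_2)$ form a basis of $\Hom_\sD(\unit,L(k\times k))$ over $\End_\sD(\unit)$. Let $z$ be the image under $L$ of the zero endomorphism of $k$. From $e_1\circ0=e_2\circ0$ we get $zL(e_1)=zL(e_2)$, so $z=0$. Write $L(\delta)=aL(e_1)+bL(e_2)$. Composing with the two projections gives $a=b=1$.

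Now consider $(M,M'):(k\times k)\otimes\cA\simeq\cA\times\cA\to\cB$. Its composites with $e_1\otimes\id$, $e_2\otimes\id$ and $\delta\otimes\id$ are $M$, $M'$ and $M\oplus M'$. We conclude by \eqref{eq:lax}.
\end{proof}

\section{Degeneration of distinguished triangles}\label{sec:degeneration}

By an \emph{$N$-tuple} we mean a sequence $\bff=(f_1,\ldots,f_N)$ of nonconstant monic polynomials in $k[x]$, with $N\geq1$. We put
$$q_\bff:=q_{f_1}\otimes\cdots\otimes q_{f_N}:k\too\cQ^{\otimes N}\,,\qquad\deg\bff:=\prod_i\deg f_i\,.$$
Two $N$-tuples $\bff$ and $\bfg$ are \emph{disjoint} if, for some $i$, the polynomials $f_i$ and $g_i$ generate the unit ideal of $k[x]$.

\begin{lemma}\label{lem:degeneration}
Let $\bff$ be an $N$-tuple of degree $d$, and $G$ a finite set of $N$-tuples disjoint from $\bff$. Let
$$M'\too M\too M''\xrightarrow{\ \varepsilon\ }M'[1]$$
be a distinguished triangle in $\rep(\cA,\cB)$, and let $U\in\rep(\cA,\cB)$. Then there are morphisms $F_0,F_1:\cQ^{\otimes N}\otimes\cA\to\cB$ in $\Hmo(k)$ such that
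\begin{align*}
F_0\circ(q_\bff\otimes\id_\cA)&=U\oplus(M'\oplus M'')^{\oplus d}\,,\\
F_1\circ(q_\bff\otimes\id_\cA)&=U\oplus M^{\oplus d}\,,\\
F_0\circ(q_\bfg\otimes\id_\cA)&=F_1\circ(q_\bfg\otimes\id_\cA)\quad\text{for all }\bfg\in G\,.
\end{align*}
\end{lemma}

\begin{proof}
For any $N$-tuple $\bfg$, let $I_\bfg$ be the ideal $(g_1(x_1),\ldots,g_N(x_N))$ of $k[x_1,\ldots,x_N]$. The quotient $R_\bfg$ is a free $k$-module of rank $\deg\bfg$. The ideal $I_\bff$ is comaximal with each $I_\bfg$, $\bfg\in G$, hence with their product. So we can choose a polynomial $s_0\in I_\bff$ with $s_0\equiv1$ modulo $I_\bfg$ for all $\bfg\in G$. Put $s_1=1$.

Let $P=(\bbP^1)^N$, and let $\cL$ be the line bundle attached to a large multiple of the divisor at infinity. It is trivialized over $\bbA^N$, and both $s_0$ and $s_1$ extend to sections of $\cL$ over $P$.

We have $\cQ^{\otimes N}\simeq\perf(Y)$ with $Y=(\Spec k\amalg\bbP^1)^N$. The scheme $Y$ contains $P$ and $o=(\Spec k)^N$ as open and closed subschemes. Extending sheaves by zero, we obtain three objects of $\rep(\cQ^{\otimes N},k)$:
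$$\Gamma_o=\RHom(\cO_o,-)\,,\qquad\Gamma=\RHom(\cO_P,-)\,,\qquad\Gamma_\cL=\RHom(\cL^{-1},-)\,.$$
The two sections give morphisms $s_0,s_1:\Gamma\to\Gamma_\cL$. The object $q_\bfg$ restricts to $k$ on $o$, and to the structure sheaf of $\Spec R_\bfg\subset\bbA^N$ on $P$. Hence $\Gamma_o(q_\bfg)=k$, and the map $s_a:\Gamma(q_\bfg)\to\Gamma_\cL(q_\bfg)$ is multiplication by $s_a$ on $R_\bfg$.

The tensor product over $k$ is a functor
$$\boxtimes:\rep(\cQ^{\otimes N},k)\times\rep(\cA,\cB)\too\rep(\cQ^{\otimes N}\otimes\cA,\cB)\,.$$
For $a=0,1$, define
$$F_a:=(\Gamma_o\boxtimes U)\oplus\fib\big(s_a\boxtimes\varepsilon:\Gamma\boxtimes M''\too\Gamma_\cL\boxtimes M'[1]\big)\,.$$
Precomposition with $q_\bfg\otimes\id_\cA$ is an exact functor. It sends $F_a$ to
$$U\oplus\fib\big(s_a\otimes\varepsilon:R_\bfg\otimes M''\too R_\bfg\otimes M'[1]\big)\,.$$
This is $U\oplus M^{\oplus\deg\bfg}$ if $s_a=1$ in $R_\bfg$, and it is $U\oplus(M'\oplus M'')^{\oplus\deg\bfg}$ if $s_a=0$ in $R_\bfg$. The three equalities follow.
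\end{proof}

\begin{definition}
Let $L$ be a functor from $\sS$ to an arbitrary category, and let $\cA\in\sS$. We say that $L$ has a \emph{relation of degree $d$ at $\cA$} if there are $N$, $\bff$ and $G$ as in Lemma~\ref{lem:degeneration} with the following property: two parallel maps out of $L(\cQ^{\otimes N}\otimes\cA)$ which agree after precomposition with $L(q_\bfg\otimes\id_\cA)$, for all $\bfg\in G$, also agree after precomposition with $L(q_\bff\otimes\id_\cA)$.
\end{definition}

\begin{proposition}\label{prop:criterion}
If, at every $\cA\in\sS$, the functor $L$ has two relations of coprime degrees, then $L$ factors through $K_0$.
\end{proposition}

\begin{proof}
Fix $\cA$ and $\cB$. For $V,W\in\rep(\cA,\cB)$, write $V\sim W$ if $L(U\oplus V)=L(U\oplus W)$ for all $U\in\rep(\cA,\cB)$. This equivalence relation is compatible with direct sums, so its classes $\langle V\rangle$ form a commutative monoid $H$.

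Take a relation of degree $d$ at $\cA$, and a distinguished triangle $M'\to M\to M''$. For each $U$, apply the relation to the maps $L(F_0)$ and $L(F_1)$ provided by Lemma~\ref{lem:degeneration}. We obtain
\begin{equation}\label{eq:torsion}
d\langle M\rangle=d\langle M'\rangle+d\langle M''\rangle\quad\text{in }H\,.
\end{equation}
For the triangle $V\to0\to V[1]$ this reads $0=d\langle V\rangle+d\langle V[1]\rangle$. Thus $H$ is a group. By \eqref{eq:torsion}, the element $\langle M\rangle-\langle M'\rangle-\langle M''\rangle$ is killed by two coprime integers, so it vanishes. Hence $V\mapsto\langle V\rangle$ factors through $K_0\rep(\cA,\cB)$. If $[V]=[W]$ we get $V\sim W$, and taking $U=0$ gives $L(V)=L(W)$.
\end{proof}

\section{Symmetric identities}\label{sec:identities}

An object $X$ of an additive symmetric monoidal category \emph{satisfies a symmetric identity} if, for some $N\geq1$, the object $X^{\otimes N}$ is killed by an element of $\End(\unit)[\Sym_N]$ whose coefficient at the identity permutation is $1$. This is condition (iii) of Theorem~\ref{thm:main}. It passes to direct summands.

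For a partition $\lambda$ of $N$, let $c_\lambda\in\bbZ[\Sym_N]$ be a Young symmetrizer. Its coefficient at the identity is $1$, and $c_\lambda^2=h_\lambda c_\lambda$, where $h_\lambda$ is the product of the hook lengths of $\lambda$. The Schur functor of $\lambda$ kills a rational super vector space of total dimension $r$ whenever $\lambda_{r+1}\geq r+1$; see \cite[Cor.~1.9]{Deligne}. Under this condition, $c_\lambda$ therefore kills $V^{\otimes N}$ for every free graded abelian group $V$ of rank $r$. A rigid module, graded module or super module over a commutative ring is a direct summand of a finite free one. So it satisfies a symmetric identity.

With rational coefficients, the next statement is the known stability of Schur finiteness under extensions; see \cite{Deligne,Mazza}. We need it integrally.

\begin{proposition}\label{prop:thick}
Consider a stable symmetric monoidal $\infty$-category whose tensor product is exact in each variable. Every object of the thick subcategory generated by $\unit$ satisfies a symmetric identity in the homotopy category.
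\end{proposition}

\begin{proof}
It suffices to treat an object $X$ which has a finite filtration with graded pieces $\unit[n_1],\ldots,\unit[n_r]$. Let $J_N\subset\bbZ[\Sym_N]$ be the annihilator of $X^{\otimes N}$. We have $J_N\subset J_{N+1}$, so the coefficients at the identity of the elements of $\bigcup_NJ_N$ form an ideal of $\bbZ$. We must show that, for each prime $p$, this ideal contains an integer prime to $p$.

Put $m=2r+1$, and consider the partition
$$\lambda=\big(m(p-1),(m-1)(p-1),\ldots,p-1\big)\,,\qquad N=|\lambda|\,.$$
We have $\lambda_{r+1}=(r+1)(p-1)\geq r+1$. A box of $\lambda$ with arm length $b(p-1)+c$, where $0\leq c\leq p-2$, has leg length $b$. Its hook length is then $bp+c+1$. Hence $h_\lambda$ is prime to $p$.

Form the $N$-th tensor power of $X$ as a filtered object. It has a finite number $\ell$ of steps and an action of $\Sym_N$. Its associated graded object is equivariantly isomorphic to $(\bigoplus_i\unit[n_i])^{\otimes N}$. On this object $\Sym_N$ acts by the same signed permutation matrices as on $V^{\otimes N}$, where $V=\bigoplus_i\bbZ[n_i]$. So $c_\lambda$ is a filtered endomorphism which vanishes on every graded piece. Its action on each step of the filtration then factors through the preceding step, and by induction $c_\lambda^\ell$ kills $X^{\otimes N}$. Thus $h_\lambda^{\ell-1}c_\lambda\in J_N$. The coefficient of this element at the identity is prime to $p$.
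\end{proof}

\section{Automatic additivity}\label{sec:additivity}

\begin{proposition}\label{prop:factor}
Let $L:\sS\to\sD$ be a K\"unneth functor, not necessarily normalized. Assume condition \textup{(ii)} or \textup{(iii)} of Theorem~\ref{thm:main}, or else:
\begin{itemize}
\item[(ii$'$)] $k$ is an infinite field, and the $\End_\sD(\unit)$-module spanned by the $L(q_f)$ is generated by fewer than $|k|$ elements.
\end{itemize}
Then $L$ factors through $K_0$.
\end{proposition}

\begin{proof}
Write $v_f=L(q_f)$ and $v_\bff=v_{f_1}\otimes\cdots\otimes v_{f_N}$. Suppose that $v_\bff$ is a linear combination of elements $v_\bfg$ with $\bfg$ disjoint from $\bff$. By \eqref{eq:lax}, the maps $L(q_\bff\otimes\id_\cA)$ and $L(q_\bfg\otimes\id_\cA)$ satisfy the same linear equation. So $L$ has a relation of degree $\deg\bff$ at every $\cA$. By Proposition~\ref{prop:criterion}, it is enough to find two such tuples $\bff$ of coprime degrees.

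Assume (ii), and choose generators $v_{g_1},\ldots,v_{g_m}$ of the module. For $a=1,2$, the polynomial $1+x^ag_1\cdots g_m$ is monic and comaximal with each $g_j$. The two degrees are consecutive integers.

Assume (ii$'$). The module is generated by a family of fewer than $|k|$ of the $v_g$. The corresponding polynomials $g$ have fewer than $|k|$ roots in total. If $c\in k$ is not among these roots, then $f=x-c$ gives a relation of degree $1$.

Assume (iii), with exponent $N$. Given $e\geq1$, define recursively
$$f_1=x\,,\qquad f_{i+1}=1+x^{a_i}f_1\cdots f_i\,,$$
where $a_i\geq1$ is chosen so that $\deg f_{i+1}\equiv1\pmod e$. The polynomials $f_1,\ldots,f_N$ are monic and pairwise comaximal. Hence every nontrivial permutation of $\bff=(f_1,\ldots,f_N)$ is disjoint from $\bff$. Composing the symmetric identity with $v_\bff$ expresses $v_\bff$ as a linear combination of the $v_\bfg$, where $\bfg$ runs through these permutations. We thus get a relation of degree congruent to $1$ modulo $e$. Use this first with $e=1$, and then with $e$ equal to the degree just obtained.
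\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Each of (ii) and (iii) implies (i), by Proposition~\ref{prop:factor} and Lemma~\ref{lem:sums}.

Assume (i). If $f$ has degree $d$, then in $K_0(\bbP^1)$ we have
$$[\cO_{\{f=0\}}]=[\cO]-[\cO(-d)]=d\,([\cO]-[\cO(-1)])\,.$$
So $L(q_f)$ lies in the span of $L(q_x)$ and $L(q_{x^2})$, which proves (ii). The objects $(k,0)$, $(0,\cO)$ and $(0,\cO(1))$ form a full exceptional collection of $\cQ$. They define a morphism $k^3\to\cQ$ which is invertible in $\Hmo_0(k)$, since semi-orthogonal decompositions become direct sums there; see \cite[Thm.~6.3]{IMRN}. Therefore the map
\begin{equation}\label{eq:beta}
\unit^{\oplus3}\too L(\cQ)
\end{equation}
given by these three objects is an isomorphism. The antisymmetrizer of $\Sym_4$ then kills $L(\cQ)^{\otimes4}$, which proves (iii).

We turn to the second assertion. The object $L(\cQ)$ is rigid. If $\sD$ is of kind (c), then (ii) holds. If $\sD$ is of kind (a), then (iii) holds, as observed in Section~\ref{sec:identities}. If $\sD$ is of kind (b), its rigid objects are compact and hence lie in the thick subcategory generated by $\unit$; so (iii) holds by Proposition~\ref{prop:thick}. In general, let $\omega$ run through the given conservative family. Each $\omega\circ L$ is a normalized K\"unneth functor, and it is additive by the cases just treated. So each $\omega$ inverts the map \eqref{eq:beta}. This map is then invertible, and (iii) holds.

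Finally, an additive $L$ induces a ring homomorphism $K_0(k)\to\End_\sD(\unit)$, and the formula for the trace is \eqref{eq:trace}.\qed

\subsection*{Proof of Theorem~\ref{thm:main3}}
Let $\cA\in\sS$. Since $L(\cQ\otimes\cA)$ is noetherian, there are $g_1,\ldots,g_m$ such that the sum of the images of the $L(q_{g_j}\otimes\id_\cA)$ contains the image of $L(q_f\otimes\id_\cA)$ for every $f$. The polynomials $f=1+x^ag_1\cdots g_m$, for $a=1,2$, give two relations of consecutive degrees at $\cA$. Now apply Proposition~\ref{prop:criterion}.\qed

\begin{example}
Let $L$ be any functor from smooth and proper dg categories in $\Hmo(k)$ to finite dimensional vector spaces, or to finitely generated abelian groups. By Theorem~\ref{thm:main3}, dg categories with isomorphic noncommutative motives have isomorphic images under $L$. For instance, $L(\cA)\simeq L(k^r)$ whenever $\cA$ has a full exceptional collection of length $r$. The same holds for functors to finite sets: apply the theorem after taking free abelian groups.
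\end{example}

\section{Decomposition of tensor functors}\label{sec:decomposition}

In this section $K$ is an algebraically closed field and $L:\sS\to\sVect(K)$ is a strong symmetric monoidal functor. The letters $I$ and $J$ denote nonempty finite sets.

A map $I\to J$ induces a morphism $k^I\to k^J$, given by the corresponding matrix of zeros and ones. This defines a strong symmetric monoidal functor from nonempty finite sets, with the cartesian product, to $\sS$. So the diagonal of $I$ makes $k^I$, and then $L(k^I)$, into a cocommutative coalgebra. For a finite set $T$, let $K[T]$ be the purely even coalgebra with a basis of group-like elements indexed by $T$.

\begin{lemma}\label{lem:boolean}
There are an integer $n\geq0$ and isomorphisms of coalgebras $L(k^I)\simeq K[I^n]$, natural in $I$.
\end{lemma}

\begin{proof}
The space $L(k^I)$ is rigid, hence finite dimensional. The comultiplication $k^I\to k^{I\times I}$ has a retraction which is a map of bicomodules, namely the transposed matrix. Thus the dual $B$ of $L(k^I)$ is a separable commutative algebra in $\sVect(K)$.

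We claim that $B$ is a purely even product of copies of $K$. Suppose that $\mathrm{char}\,K\neq2$. The ideal $\mathfrak n$ generated by the odd elements is nilpotent. By separability, every super $B$-module $V$ is a summand of $B\otimes V$, and so is projective. Hence $B\to B/\mathfrak n$ splits, $\mathfrak n$ is generated by an idempotent, and $\mathfrak n=0$. So $B$ is an ordinary separable commutative algebra, and the claim follows. If $\mathrm{char}\,K=2$ there are no signs, and $B$ is separable and commutative as an ungraded algebra. It is then spanned by idempotents. These are even, since all squares are even.

We conclude that $L(k^I)=K[S(I)]$, where $S(I)$ is the finite set of group-like elements. Since $L(k^{I\times J})\simeq L(k^I)\otimes L(k^J)$ as coalgebras, the functor $S$ preserves finite products. In particular $S(\{0,1\})$ is a finite Boolean algebra, so it is isomorphic to $\{0,1\}^n$ for some $n\geq0$. This gives bijections $S(I)\simeq I^n$ for the sets $I=\{0,1\}^m$. They are natural, because every map between such sets is given by Boolean polynomials. Every nonempty finite set is a retract of one of these sets, so the natural isomorphism extends to all $I$.
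\end{proof}

Let $X=(\cA_i)_{i\in I}$ be a family of objects of $\sS$, and put $\Pi X=\prod_i\cA_i$. There is a coaction $\gamma:\Pi X\to k^I\otimes\Pi X$, which includes $\cA_i$ into the $i$-th copy of $\Pi X$. Hence $L(\Pi X)$ is a comodule over $K[I^n]$. In other words, it has a grading
$$L(\Pi X)=\bigoplus_{\alpha\in I^n}L_\alpha(X)\,,$$
which is functorial in $X\in\sS^I$.

\begin{lemma}\label{lem:grading}
This grading has the following properties.
\begin{itemize}
\item[(1)] For a second family $Y=(\cB_j)_{j\in J}$, the monoidal structure of $L$ identifies $L_\alpha(X)\otimes L_\beta(Y)$ with $L_{(\alpha,\beta)}\big((\cA_i\otimes\cB_j)_{(i,j)\in I\times J}\big)$.
\item[(2)] For a surjection $\varphi:I\to J$, let $\varphi_*X$ be the family $(\prod_{\varphi(i)=j}\cA_i)_{j\in J}$. Then $L_\beta(\varphi_*X)=\bigoplus_{\varphi(\alpha)=\beta}L_\alpha(X)$.
\item[(3)] For $J\subset I$ and $\alpha\in J^n$, the inclusion $\Pi(X|_J)\to\Pi X$ induces an isomorphism $L_\alpha(X|_J)\simeq L_\alpha(X)$.
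\end{itemize}
\end{lemma}

\begin{proof}
In (1), the coaction of $k^{I\times J}$ on $\Pi X\otimes\Pi Y$ is the tensor product of the two coactions. In (2), the coaction of $k^J$ is obtained from $\gamma$ through $k^I\to k^J$. Both assertions follow by applying $L$.

In (3), the inclusion is a split monomorphism compatible with the coactions. So it induces an injective map which preserves the gradings. Its image is that of $L(\pi)$, where $\pi$ is the projector of $\Pi X$ onto $\Pi(X|_J)$. We have $\pi=(\theta\otimes\id)\circ\gamma$, where $\theta:k^I\to k$ is the row matrix given by the indicator function of $J$. Hence $L(\pi)$ acts on $L_\alpha(X)$ by the scalar $L(\theta)(\alpha)$. The restriction of $\theta$ to $k^J$ is the counit, so this scalar is $1$ for $\alpha\in J^n$. This proves surjectivity.
\end{proof}

\begin{proposition}\label{prop:decomposition}
There are normalized strong symmetric monoidal functors $L_1,\ldots,L_n:\sS\to\sVect(K)$ and a monoidal isomorphism $L\simeq L_1\otimes\cdots\otimes L_n$. The factors in such a decomposition are unique up to isomorphism and order.
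\end{proposition}

\begin{proof}
Suppose first that $n=0$. The two inclusions $k\to k\times k$ then have the same image under $L$. Composing with a projection, we see that $L$ identifies $\id_k$ with the zero endomorphism of $k$. Tensoring with an arbitrary morphism, we see that $L$ identifies any two parallel morphisms. So the zero morphisms $\cA\to k$ induce a monoidal isomorphism from $L$ to the constant functor $K$, which is the empty tensor product.

Suppose now that $n\geq1$. Let $\iota=(1,\ldots,n)\in[n]^n$, and define
$$E:\sS^n\too\sVect(K)\,,\qquad E(X)=L_\iota(X)\,.$$
Give $\sS^n$ the componentwise tensor product. The diagonal inclusions
$$\prod_i(\cA_i\otimes\cB_i)\too\prod_{i,j}(\cA_i\otimes\cB_j)$$
and the counit $k^{[n]}\to k$ make $\Pi:\sS^n\to\sS$ an oplax symmetric monoidal functor. So $L\circ\Pi$ is one as well. Apply Lemma~\ref{lem:grading}(3) to the diagonal of $[n]\times[n]$, and then Lemma~\ref{lem:grading}(1). We find that the structure maps of $L\circ\Pi$ restrict to isomorphisms
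$$E(X\otimes Y)\xrightarrow{\ \sim\ }E(X)\otimes E(Y)\,.$$
The counit restricts to an isomorphism $E(k,\ldots,k)=K\iota\simeq K$. The coherence axioms are inherited from $L\circ\Pi$, so $E$ is strong symmetric monoidal.

The codiagonals $\Pi(\cA,\ldots,\cA)=k^{[n]}\otimes\cA\to\cA$ are natural in $\cA$ and compatible with the oplax structures. They induce a monoidal isomorphism
$$E(\cA,\ldots,\cA)=\iota\otimes L(\cA)\xrightarrow{\ \sim\ }L(\cA)\,.$$
Define $L_j(\cA)=E(k,\ldots,k,\cA,k,\ldots,k)$, with $\cA$ in position $j$. Each $L_j$ is strong symmetric monoidal. The diagonal functor $\sS\to\sS^n$ is the tensor product of the $n$ functors $\cA\mapsto(k,\ldots,\cA,\ldots,k)$. Hence $L\simeq L_1\otimes\cdots\otimes L_n$.

To see that $L_j$ is normalized, let $\varphi:I\to[n]$ be the surjection with two points over $j$ and one point over every other element. By Lemma~\ref{lem:grading}(2), $L_j(k\times k)$ is the subspace of $K[I^n]$ with basis the two sections of $\varphi$. These are the images of $\iota$ under the maps induced by the two inclusions $k\to k\times k$.

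Finally, let $L\simeq L'_1\otimes\cdots\otimes L'_m$ with each $L'_j$ normalized. By Lemma~\ref{lem:sums} we have $L'_j(\Pi X)=\bigoplus_iL'_j(\cA_i)$, and in particular $L'_j(k^I)=K[I]$. Hence $m=n$, and we obtain a second natural isomorphism $L(k^I)\simeq K[I^n]$. By the Yoneda lemma it differs from the first by a permutation of $[n]$. After renumbering the $L'_j$ we get
$$E(\cA_1,\ldots,\cA_n)\simeq L'_1(\cA_1)\otimes\cdots\otimes L'_n(\cA_n)\,,$$
compatibly with the monoidal structures. Thus $L_j\simeq L'_j$.
\end{proof}

\section{Lefschetz and Hirzebruch-Riemann-Roch formulas}\label{sec:lefschetz}

\subsection*{Proof of Theorem~\ref{thm:main2}}
Dimensions and traces are unchanged by extension of scalars, so we may assume that $K$ is algebraically closed. Lemma~\ref{lem:boolean} gives $\dim L(k\times k)=2^n$. Proposition~\ref{prop:decomposition} gives a decomposition into normalized factors, and these are additive by Theorem~\ref{thm:main}. Conversely, additive factors are normalized, so uniqueness also follows from Proposition~\ref{prop:decomposition}.

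Each $L_j$ induces a ring homomorphism $K_0(k)\to K$. When $\Spec k$ is connected, the kernel of the rank map $K_0(k)\to\bbZ$ is a nil ideal; see \cite[Cor.~II.4.6.1]{Weibel}. So this homomorphism is the rank. For every perfect complex $V$ we obtain
\begin{equation}\label{eq:scalar}
L(V:k\to k)=(\mathrm{rk}\,V)^n\,.
\end{equation}
Traces in $\sVect(K)$ are supertraces. Hence \eqref{eq:power} follows from \eqref{eq:trace} and \eqref{eq:scalar}.\qed

\medskip
Let $\cA\in\sS$ be proper. As in \cite[\S8]{CT}, the diagonal bimodule defines a morphism $\cA\otimes\cA^\op\to k$, and thus a pairing $\langle-,-\rangle$ between $L(\cA)$ and $L(\cA^\op)$. A perfect $\cA$-module $N$, seen as a morphism $k\to\cA$, has a Chern character $\chern_L(N)=L(N)(1)$. We write $DM$ for the dual of a perfect module $M$.

\begin{corollary}\label{cor:HRR}
Let $L$ and $n$ be as in Theorem~\ref{thm:main2}, with $\Spec k$ connected. For any proper $\cA\in\sS$ and any perfect $\cA$-modules $M$ and $N$, we have
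$$\langle\chern_L(N),\chern_L(DM)\rangle=\big(\mathrm{rk}\,\RHom_\cA(M,N)\big)^n\,.$$
\end{corollary}

\begin{proof}
The composite of $N\otimes DM:k\to\cA\otimes\cA^\op$ with the pairing is the complex $\RHom_\cA(M,N)$. Apply $L$ and use \eqref{eq:scalar}.
\end{proof}

Let $k$ be a field. By \cite[Thm.~6.7]{CT}, the Mukai vector $\chern(\cE)\cdot\sqrt{\mathrm{Td}_{X\times Y}}$ identifies two symmetric monoidal categories. The first is the idempotent completion of the category of smooth and proper $k$-schemes with morphisms $K_0(X\times Y)\otimes\bbQ$. The second is the category $\Chow(k)^{\mathrm{per}}_\bbQ$, obtained from Chow motives by trivializing the Lefschetz motive. This is how Weil cohomologies give tensor functors on $\bbP(k)$ in \cite{CT}. We obtain a converse.

\begin{corollary}\label{cor:Weil}
Let $k$ be a field, $K$ an algebraically closed field of characteristic zero, and $L:\bbP(k)\to\sVect(K)$ a strong symmetric monoidal functor. There are additive strong symmetric monoidal functors $H_1,\ldots,H_n:\Chow(k)^{\mathrm{per}}_\bbQ\to\sVect(K)$ and isomorphisms $L(\perf(X))\simeq\bigotimes_jH_j(X)$ under which
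$$L(\Phi_\cE)=\bigotimes_jH_j\Big(\chern(\cE)\cdot\sqrt{\mathrm{Td}_{X\times Y}}\Big)$$
for every Fourier-Mukai kernel $\cE$ on $X\times Y$. If the values of $L$ are purely even, then $L$ is constant.
\end{corollary}

\begin{proof}
The category $\sVect(K)$ is $\bbQ$-linear and idempotent complete. So each additive factor $L_j$ in \eqref{eq:decomposition} extends to a functor $H_j$ on $\Chow(k)^{\mathrm{per}}_\bbQ$. For the last assertion, let $C$ be an elliptic curve over $k$. Since $k$ is a retract of $\perf(C)$, the even part of $H_j(C)$ is nonzero. Its superdimension is $\sum_i(-1)^i\dim\HH_i(C)=0$, so its odd part is nonzero too. If $n\geq1$, it follows that $L(\perf(C))$ has a nonzero odd part.
\end{proof}

\begin{example}
Over a field $k$, every exponent occurs in \eqref{eq:power}: take $L=\HH_*^{\otimes n}$. The extension of scalars in \eqref{eq:decomposition} cannot be avoided. For $k=\bbC$, the exchange of factors is a real structure on $\HH_*\otimes_\bbC\overline{\HH_*}$, so this functor descends to $\sVect(\bbR)$. Complex conjugation permutes the four group-like elements of its value on $k\times k$ nontrivially. Hence it is not a tensor product of additive functors over $\bbR$.
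\end{example}

\section{Large coefficient categories}\label{sec:large}

In this section $k$ is a field and $\kappa=\max(|k|,\aleph_0)$. Let $L:\sS\to\sD$ be a normalized K\"unneth functor, and let $t\in\End_\sD(\unit)^\times$ be the image of the shift $k[1]:k\to k$. Every perfect complex is a direct sum of shifts of $k$. So \eqref{eq:trace} and Lemma~\ref{lem:sums} give
\begin{equation}\label{eq:poincare}
\Tr L(\Phi_M)=\sum_it^i\dim\HH_i(\cA;M)\,.
\end{equation}
Thus $L$ satisfies the Lefschetz formula \eqref{eq:CT} if and only if $t=-1$.

\begin{proposition}\label{prop:sharp}
If $\End_\sD(\unit)$ is a field and $\dim\Hom_\sD(\unit,L(\cQ))<\kappa$, then $L$ is additive. There is a normalized strong symmetric monoidal functor $L:\Hmo(k)\to\sD$, with $\End_\sD(\unit)=\bbQ$ and $\dim\Hom_\sD(\unit,L(\cQ))=\kappa$, such that
$$\Tr L(\Phi_M)=\sum_i\dim\HH_i(\cA;M)\,.$$
\end{proposition}

\begin{proof}
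The first assertion follows from Lemma~\ref{lem:sums} and Proposition~\ref{prop:factor}, using (ii) if $k$ is finite and (ii$'$) otherwise.

For the second, let $\sD$ have the same objects as $\Hmo(k)$. Let $\Hom_\sD(\cA,\cB)$ be the $\bbQ$-vector space generated by the isomorphism classes $\{M\}$ of $\rep(\cA,\cB)$, subject to the relations
$$\{M\oplus M'\}=\{M\}+\{M'\}\,,\qquad\{M[1]\}=\{M\}\,.$$
Composition and tensor product of bimodules commute with direct sums and shifts. So $\sD$ is an additive symmetric monoidal category, and $L(M)=\{M\}$ is a normalized strong symmetric monoidal functor with $t=1$. The total dimension of cohomology identifies $\End_\sD(\unit)$ with $\bbQ$. By the Krull-Schmidt theorem, the indecomposable objects of $\cQ$ up to shift form a basis of $\Hom_\sD(\unit,L(\cQ))$. They are $(k,0)$, the line bundles on $\bbP^1$, and the sheaves $\cO/\mathfrak m_y^r$ for closed points $y\in\bbP^1$ and $r\geq1$. There are $\kappa$ of them.
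\end{proof}

\begin{proposition}\label{prop:charp}
Let $\sD$ be a rigid abelian symmetric monoidal category in which $p\cdot\id_\unit=0$ for some prime $p$. Then every normalized K\"unneth functor $L:\sS\to\sD$ satisfies \eqref{eq:CT}.
\end{proposition}

\begin{proof}
Traces in $\sD$ are additive on short exact sequences, so nilpotent endomorphisms have trace zero; see \cite[3.5 and 3.6]{DeligneSt}. Let $u$ be an endomorphism of an object $X$, and $\sigma$ the cyclic permutation of $X^{\otimes p}$. Since $\sigma$ commutes with $u^{\otimes p}$ and $(\sigma-1)^p=0$, the endomorphism $(\sigma-1)u^{\otimes p}$ is nilpotent. This gives the standard identity
$$\Tr(u^p)=\Tr(\sigma u^{\otimes p})=\Tr(u)^p\,.$$
Take for $u$ the image under $L$ of the endofunctor $-\otimes\cO(1)$ of $\perf(\bbP^1)$. For $j\geq1$ we have
$$\HH(\bbP^1;\Delta_*\cO(j))\simeq\bbR\Gamma(\cO(j))\oplus\bbR\Gamma(\cO(j-2))[1]\simeq k^{j+1}\oplus k^{j-1}[1]\,.$$
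By \eqref{eq:poincare}, $\Tr(u^j)=(j+1)+(j-1)t$. Hence $1-t=\Tr(u^p)=2^p=2$, that is, $t=-1$.
\end{proof}

\begin{remark}
We do not know whether Proposition~\ref{prop:charp} holds in characteristic zero, for the rigid abelian categories not covered by Theorem~\ref{thm:main} or Proposition~\ref{prop:sharp}.
\end{remark}

\begin{remark}
Unlike additivity, the K\"unneth formula cannot be dropped, even for finite dimensional invariants. Take $k=\bbC$, and let $L(\cA)\subset\HH_0(\cA)$ be the subspace spanned by the Chern characters of perfect modules. This functor is additive, lax symmetric monoidal, and finite dimensional on smooth and proper dg categories. For an elliptic curve its value is purely even of dimension $2$, whereas the Euler characteristic of Hochschild homology is $0$.
\end{remark}

\end{document}
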